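\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,longtable}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\ret}{\mathrm R}
\newcommand{\man}{\mathrm M}
\newcommand{\Ex}{\mathsf E}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Sharp Threshold for Wholesale-Price Convergence\\ under Censored-Demand Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A manufacturer sells repeatedly to a newsvendor, and both learn the scale of Weibull demand from the same censored sales. This paper asks whether Markov perfect play approaches the classical selling-to-the-newsvendor outcome as uncertainty vanishes. The answer depends on an explicit number, the \emph{ratchet multiplier}. If it is below one, as with exponential demand, play converges uniformly in the horizon. If it is above one, as with patient firms and any Weibull shape of at least $1.21$, play converges while the ratio of the remaining horizon to the number of uncensored observations stays below an explicit threshold. Under discounting the threshold is sharp: on every sales history that crosses it, the wholesale price departs from the known-demand price by a fixed amount, however concentrated the posterior is. Without discounting, we prove failure of convergence under an additional explicit condition. We also compute each firm's value of information to first order. For exponential demand, every production cost, and a sufficiently precise prior, a patient retailer earns more in a long relationship than it would if demand were known.

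\medskip\noindent
\textbf{Keywords:} wholesale-price contracts; censored demand; Bayesian learning; ratchet effect; Markov perfect equilibrium.
\end{abstract}

\section{Introduction}

Supply contracts are usually analyzed as if the demand distribution were known. A natural defense of this practice is that partners who share sales data will soon have an accurate common forecast. The little uncertainty that remains should then have little effect on their decisions. Under a wholesale-price contract, one expects them to settle on the price and quantity found by \citet{LP01}.

\citet{DSV26} provide a model in which this reasoning can be tested. A manufacturer and a retailer trade for finitely many periods and learn from sales that are censored by stockouts. They prove that a Markov perfect equilibrium (MPE) exists for Weibull demand and is unique for exponential demand. Their computations for the exponential case indicate that the manufacturer cuts its price to speed up learning, and that the retailer sometimes wants to slow it down. They do not study whether these distortions disappear as data accumulate.

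This paper shows that they need not disappear. With known demand, the finite game has a unique equilibrium outcome. With a posterior that is arbitrarily concentrated, equilibrium prices can lie a fixed distance away from it. The cause is a feedback between the two firms. A retailer that gains from stockouts pays less for each unit. A manufacturer that loses from stockouts lowers its price further. Both responses increase the stakes in the preceding period, and backward induction can amplify these stakes geometrically.

We make three contributions.
\begin{enumerate}
\item \textbf{A criterion for convergence.} We identify the amplification factor $\Lambda$ in closed form. Let $\alpha$ be the number of uncensored observations, up to an additive constant. If $\Lambda<1$, every MPE is within $O(1/\alpha)$ of the known-demand outcome, whatever the horizon. If $\Lambda>1$, the same holds when at most $\tau\alpha$ periods remain, for any $\tau$ below an explicit $\tau^*$.

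\item \textbf{Breakdown at the threshold.} If $\Lambda>1$ and profits are discounted, the price is distorted by a fixed amount when the threshold is crossed. For every prior, such a distortion occurs in the interior of a long relationship with probability tending to one. In the undiscounted game we prove non-convergence under a curvature condition, which covers Rayleigh demand whenever the production cost is at most $37\%$ of the retail price.

\item \textbf{The value of public information.} In the undiscounted game we obtain a first-order formula for both firms' values of an observation, throughout the region of convergence. For precise beliefs, it proves the price cut and the asymmetry observed numerically by \citet{DSV26}. It also shows that their finding that orders exceed myopic orders can reverse outside the exponential case.
\end{enumerate}

Section~\ref{se:lit} discusses earlier work, and Section~\ref{se:model} sets up the game. Section~\ref{se:main} states the threshold theorems, and Section~\ref{se:value} treats the value of information. Section~\ref{se:concl} lists what remains open. All proofs are in Section~\ref{se:proofs}.

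\section{Literature Review}\label{se:lit}

The closest work is \citet{DSV26}. We use their game, with a discount factor added, and their reduction to one state variable. That reduction descends from \citet{Sca60}, \citet{Azo85}, and \citet{LP99}, and relies on the conjugate family of \citet{BF91}. For a single Bayesian newsvendor, \citet{BCM22} bound the loss from myopic ordering, and \citet{CK23} describe the optimal amount of exploration. The feedback studied here is absent from those models, because a single firm's Bellman operator is nonexpansive.

In supply-chain games, \citet{CCO23} and \citet{ZZH26} design learning algorithms with small regret. We ask instead what forward-looking firms do in equilibrium. The idea that a retailer may want to censor demand appears in a two-period model of \citet{Han16}. It is related to the ratchet effect \citep{Wei80,FGT85,MSY22}, a connection drawn by \citet{DSV26}. To our knowledge, none of this work obtains a distortion that survives as the uncertainty vanishes.

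Backward induction is known to be delicate in general-sum games. \citet{ZGL05} construct Markov games in which value iteration cycles. \citet{BS04} study the gradients of equilibrium values in differential games as solutions of a system of conservation laws. Our recursion is a discrete system of that kind.

Three techniques are borrowed. The formula for $\tau^*$ is that of a linear spreading speed \citep{Wei82,EvS00}. We do not have the comparison principle used by \citet{Wei82}, and our perturbation is not localized, so we work with convolution estimates for inverse Laplace transforms, in the manner of \citet{Cos08}. The undiscounted argument adapts the invariant regions of \citet{CCS77} and \citet{Hof85}.

\section{Problem Formulation}\label{se:model}

A manufacturer $\man$ with unit cost $c$ supplies a retailer $\ret$ that sells at price $p>c>0$ in periods $t=1,\dots,T$. Given an unknown parameter $\Theta$, the demands $D_t$ are independent, with
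\[
\mathsf P(D_t>y\mid\Theta)=e^{-\Theta y^k},\qquad k>0.
\]
In period $t$ the manufacturer posts $w_t\in W=[\underline w,\overline w]$, where $0<\underline w\le c<p\le\overline w$. The retailer then orders $Q_t\ge0$. Their profits are $(w_t-c)Q_t$ and $p\min(D_t,Q_t)-w_tQ_t$. Leftovers perish, and both firms discount by $\delta\in(0,1]$.

The firms observe sales only. The prior on $\Theta$ is gamma with shape $a_1>\max(1,1/k)$ and rate $b_1$. The posterior is then gamma with
\[
a_{t+1}=a_t+\mathbf 1_{\{D_t<Q_t\}},\qquad b_{t+1}=b_t+\min(D_t,Q_t)^k .
\]

\begin{definition}
An \emph{MPE} consists of measurable strategies $w_t(a,b)$ and $Q_t(a,b,w)$ and values $V_t=(V_t^\ret,V_t^\man)$, with $V_{T+1}=0$, such that the following holds at every $t$ and $(a,b)$. For every $w$, the order maximizes the retailer's expected profit plus $\delta\,\Ex V^\ret_{t+1}$. Given this response, the price maximizes the manufacturer's profit plus $\delta\,\Ex V^\man_{t+1}$. The vector $V_t(a,b)$ records the two resulting payoffs.
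\end{definition}

For $\delta=1$, an MPE exists by \citet[theorem~4.2]{DSV26}. A discount factor only multiplies the continuation values in their backward induction, so the same proof covers $\delta<1$. Our results concern every MPE.

We index the precision and the scale of a belief by
\[
\alpha=a-\frac1k,\qquad m(a,b)=\Ex[\Theta^{-1/k}\mid a,b]=b^{1/k}\frac{\Gamma(\alpha)}{\Gamma(a)},
\]
and we call $q_t=Q_t/m(a_t,b_t)$ the standardized order. The posterior coefficient of variation of $\Theta$ is $a^{-1/2}$.

If $\Theta$ is known, the standardized order $q>0$ is induced by the price $pe^{-q^k}$, and the manufacturer maximizes $q(pe^{-q^k}-c)$. Let $v\in(0,1)$ be the unique solution of
\[
(1-v)e^{-v/k}=c/p .
\]
Backward induction then gives, in every period, the \emph{known-demand outcome}
\[
w^\circ=pe^{-v/k},\qquad q^\circ=(v/k)^{1/k}.
\]
Let $\pi=(\pi^\ret,\pi^\man)$ be its standardized per-period profits. We measure the distortion in period $t$ by
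\[
\Delta_t=|w_t-w^\circ|+|q_t-q^\circ| .
\]

\section{Convergence and Breakdown of Equilibrium Play}\label{se:main}

All our results are expressed through the constants
\begin{equation}\label{eq:const}
F=1-e^{-v/k},\quad g=ve^{-v/k},\quad B=k+1-v,\quad
\mu_\pm=\frac{-1\pm\sqrt{1+4B}}{2B},\quad \lambda_\pm=F+g\mu_\pm .
\end{equation}

\begin{definition}
The \emph{ratchet multiplier} is
\[
\Lambda=\delta(1-\lambda_-)=\delta e^{-v/k}\Bigl(1+v\,\frac{1+\sqrt{1+4B}}{2B}\Bigr).
\]
The \emph{critical ratio} is $\tau^*=1/\ell^*\in(0,\infty]$, where
\[
\ell^*=\sup_{s>0}\frac{\max(\omega(s),0)}{s},\qquad
\omega(s)=\log\delta+\log\bigl(1-\lambda_-(1-e^{-s})\bigr).
\]
\end{definition}

The critical ratio is finite exactly when $\Lambda>1$. If in addition $\delta=1$, then $\tau^*=1/(\Lambda-1)$.

To interpret $\Lambda$, perturb the two firms' continuation values after a stockout, and keep those after an uncensored observation fixed. The resulting change in current values is, to first order, a linear map whose largest eigenvalue is $\Lambda$. For a single firm the factor would be $\delta$ times the stockout probability. The bracket in the formula for $\Lambda$ is the contribution of the strategic feedback.

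\begin{proposition}\label{pr:range}
If $k\le1$, then $\Lambda<1$. If $k\ge1.21$, or if $k>1$ and $c/p$ is close enough to $1$, then $\lambda_-<0$, so that $\Lambda>1$ for all $\delta\in(1/(1-\lambda_-),1]$.
\end{proposition}

\begin{theorem}\label{th:conv}
Let $\tau=\infty$ if $\Lambda<1$, and let $0<\tau<\tau^*$ otherwise. There is $K$ such that, for every prior, horizon, and MPE,
\[
\Delta_t\le K/\alpha_t\qquad\text{whenever }\alpha_t\ge K\text{ and }T-t\le\tau\alpha_t .
\]
At these states all MPEs produce the same price and order.
\end{theorem}

The next theorem is our main result. It shows that the restriction on the horizon cannot be relaxed.

\begin{theorem}\label{th:break}
Let $\delta<1$ and $\Lambda>1$. There are $\eta>0$, $n_0$, and a sequence $A_n=n/\tau^*+O(\log n)$, none of which depends on the prior or the horizon, with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
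\item In every MPE and on every sales history, if $T-t\ge n_0$, $\alpha_t<A_{T-t}$, and $\alpha_{t+1}\ge A_{T-t-1}$, then
\[
\max\bigl(|w_{t+1}-w^\circ|,\,|w_{t+2}-w^\circ|\bigr)\ge\eta .
\]
\item For every prior there is $\gamma>0$ such that, uniformly over MPEs,
\[
\lim_{T\to\infty}\mathsf P\Bigl(\max_{\gamma T\le t\le(1-\gamma)T}\Delta_t\ge\eta\Bigr)=1 .
\]
\end{enumerate}
\end{theorem}

The ratio $(T-t)/\alpha_t$ decreases along every history. Part~(a) says that the price moves away from $w^\circ$ when this ratio passes through $\tau^*$. The precision $\alpha_t$ at that moment can be arbitrarily large, while $\eta$ stays fixed. Part~(b) shows that the distortion is confined neither to the first nor to the last periods. Its date is determined by a terminal period whose discounted weight is exponentially small.

The undiscounted game needs a different argument, and our conclusion there is weaker.

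\begin{theorem}\label{th:undisc}
Let $\delta=1$ and $\Lambda>1$, and assume that
\begin{equation}\label{eq:curv}
k-1<v(1+k\mu_+).
\end{equation}
For every $\tau>\tau^*$ there are $\eta>0$ and games with arbitrarily large $\alpha_1$ and with $T-1\le\tau\alpha_1$ in which all MPEs have the same outcome and $\Delta_1\ge\eta$.
\end{theorem}

Both hypotheses hold if $k=2$ and $c/p\le0.37$. They also hold if $1.21\le k<2+\sqrt2$ and $c/p$ is small. For example, $k=2$ and $c/p=0.3$ give $v\approx0.596$ and $\Lambda\approx1.134\,\delta$. Convergence then fails for every $\delta\in[0.89,1]$. The critical ratio is about $12.0$ for $\delta=0.99$ and about $7.5$ for $\delta=1$.

\section{The Value of Public Information}\label{se:value}

In this section $\delta=1$. With $n=T-t$ periods to come, the standardized value of one free uncensored observation is
\[
(x,y)=\frac{\Ex[V_{t+1}(a+1,b+D^k)\mid a,b]-V_{t+1}(a,b)}{m(a,b)} .
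\]
Here $x$ belongs to the retailer and $y$ to the manufacturer. Put $\chi=1-kv/B\in(0,1)$.

\begin{theorem}\label{th:value}
Uniformly over the states covered by Theorem~\ref{th:conv},
\begin{equation}\label{eq:law}
\binom xy=\frac\sigma\alpha\left[\frac{pq^\circ B}{2k^2(B-\sigma-\sigma^2)}\binom{\chi-\sigma}{B-\sigma-\sigma\chi}+O\Bigl(\frac1\alpha\Bigr)\right],
\qquad \sigma=\frac{ng}{\alpha+nF}.
\end{equation}
The factor $B-\sigma-\sigma^2$ is positive for $n/\alpha<\tau^*$. If $\Lambda>1$, it vanishes at $n/\alpha=\tau^*$.
\end{theorem}

Thus the leading coefficient has a pole at the critical ratio, whether or not \eqref{eq:curv} holds. Following \citet{DSV26}, we call \emph{myopic} the one-period Stackelberg outcome at the current belief.

\begin{corollary}\label{co:signs}
Let $k\ge1$. At the states covered by Theorem~\ref{th:conv}, the following statements hold for large $\alpha$.
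\begin{enumerate}[label={\rm(\alph*)}]
\item In every nonterminal period, $y>0$ and the price is strictly below the myopic price.
\item Let $\tau_\ret=\chi/(g-\chi F)$, which lies in $(0,\tau^*)$. If $n\ge1$ and $n/\alpha$ stays a fixed distance from $\tau_\ret$, then $x$ has the sign of $\tau_\ret-n/\alpha$.
\item If $k\ge2$, there is $\tau_Q<\tau^*$ such that the order is strictly below the myopic order when $n/\alpha\ge\tau_Q$.
\item If $\Lambda<1$, there are $C^\ret,C^\man>0$ such that, for each large $\alpha_1$ and as $T\to\infty$,
\[
\frac{V_1^\ret}{m(a_1,b_1)}=T\pi^\ret+C^\ret\log T+O(1),\qquad
\frac{V_1^\man}{m(a_1,b_1)}=T\pi^\man-C^\man\log T+O(1).
\]
The vector $(-C^\ret,C^\man)$ is the leading term in the bracket of \eqref{eq:law} at $\sigma=g/F$.
\end{enumerate}
\end{corollary}

For exponential demand, (b) shows that the retailer's aversion to information is not confined to low production costs. At precise beliefs it appears at every cost once the horizon is long enough. By (d), uncertainty is then worth an unbounded amount to the retailer, although it has no private information.

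\section{Concluding Remarks}\label{se:concl}

An accurate common forecast does not by itself justify the known-demand model of a wholesale-price contract. The model is a good approximation if the ratchet multiplier is below one, or if the remaining relationship is short relative to the data already collected. Exponential demand always satisfies the first condition, but modest departures from it need not.

Two questions remain open. We have not proved Theorem~\ref{th:undisc} without condition~\eqref{eq:curv}. We also do not describe play far beyond the threshold. In particular, we do not know whether a positive fraction of periods is distorted, or whether average profits differ from their known-demand levels when $\Lambda>1$.

\section{Proofs}\label{se:proofs}

The letter $K$ denotes a large constant that may change from line to line. The numbers $\mu_\pm$ solve $B\mu^2+\mu=1$. Hence
\[
J=FI+g\begin{pmatrix}-1/B&1/B\\1&0\end{pmatrix}
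\]
has eigenvalues $\lambda_\pm$ and eigenvectors $r_\pm=(\mu_\pm,1)$. We write $z=z^-r_-+z^+r_+$ and use the norm $|z|=\max(|z^-|,|z^+|)$. Since $0<\mu_+<1$ and $g<1-F$, we have $\lambda_-<\lambda_+$ and $0<\lambda_+<1$. We also set
\[
h=-\frac{pq^\circ g}{2k^2}\,(\chi,B),\qquad E=\frac gF,\qquad \nabla f(\alpha)=f(\alpha+1)-f(\alpha).
\]

\subsection{The Stage Game and the Equilibrium Recursion}

\begin{proof}[Proof of Proposition~\ref{pr:range}]
We have $\lambda_-\lambda_+=F^2(B-E-E^2)/B$. Put $u=v/k$ and $\phi=u/(e^u-1)$, so that $E=k\phi$. Recall that $1-u/2<\phi\le1-u/2+u^2/12$.

Let $k\le1$. If $u\le1$, then $\phi+\phi^2<2-3u/2+u^2/2\le2-u$, so $E+E^2<2k-v\le B$. If $u>1$, then $\phi<0.6$, so $E+E^2<k<B$. In both cases $\lambda_->0$.

Let $k>1$. Since $E>k-v/2$, we get $E+E^2-B>(k-v/2)^2+v/2-1$. The last expression decreases in $v\in[0,1]$. It is positive at $v=0$, and also at $v=1$ if $k\ge1.21$.
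\end{proof}

For $k\ge1$ we have $\chi\le1-v/2$. Therefore
\begin{equation}\label{eq:signs}
\chi<E,\qquad \chi+\chi^2<2-v\le B,\qquad h^-<0 .
\end{equation}
For the last inequality, note that $B\mu_+$ is the positive root of $\sigma+\sigma^2=B$. Thus $\chi<B\mu_+$, and the $r_-$ coordinate of $(\chi,B)$ is $(B\mu_+-\chi)/(\mu_+-\mu_-)>0$. By Proposition~\ref{pr:range}, \eqref{eq:signs} holds whenever $\Lambda>1$.

Define $\eps(\alpha)=(\eps_1,\eps_2)$ by $\eps_1=1/\alpha$ and $\eps_2=\log\alpha+k\log(\Gamma(\alpha)/\Gamma(\alpha+1/k))$. Then $m^k/b=\eps_1e^{\eps_2}$. Gauss's integral for the digamma function gives
\begin{equation}\label{eq:eps}
\eps(\alpha)=\int_0^\infty e^{-\alpha s}\hat\eps(s)\dd s,\qquad
\hat\eps(s)=\Bigl(1,\ \frac1s\Bigl[\frac{k(1-e^{-s/k})}{1-e^{-s}}-1\Bigr]\Bigr),
\end{equation}
because both sides have the same derivative and vanish at infinity. The function $\hat\eps$ is analytic at $0$, with $\hat\eps(0)=(1,(1-1/k)/2)$. It is analytic and bounded on the sector $\mathcal S=\{|\arg s|\le\pi/4\}$. Let
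\[
S_\alpha(q)=(1+\eps_1e^{\eps_2}q^k)^{-\alpha-1/k},\qquad F_\alpha(q)=1-(1+\eps_1e^{\eps_2}q^k)^{-\alpha}.
\]
The first of these is the predictive probability of a stockout. For $z=(x,y)$, the \emph{stage game} is the Stackelberg game in which the retailer and the manufacturer receive
\begin{equation}\label{eq:stage}
p\int_0^qS_\alpha-wq+xF_\alpha(q)\qquad\text{and}\qquad(w-c)q+yF_\alpha(q).
\end{equation}

\begin{lemma}\label{le:stage}
There are $\rho>0$ and $\alpha_0$ such that, for $\alpha\ge\alpha_0$ and $|z|\le\rho$, the stage game has a unique equilibrium outcome $(w,q)$. This outcome and the payoff vector $H_\alpha(z)$ are analytic functions of $(\eps,z)$ near the origin, evaluated at $\eps=\eps(\alpha)$. Moreover,
\[
H_\alpha(z)=\pi+Jz+\cR(\eps(\alpha),z),\qquad \cR(0,0)=0,\quad D_z\cR(0,0)=0,\quad D_\eps\cR(0,0)\hat\eps(0)=h.
\]
At the origin the outcome is $(w^\circ,q^\circ)$, and its derivative in $z$ is the invertible map
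\begin{equation}\label{eq:dwq}
(x,y)\mapsto\Bigl(\frac{g(x-y)}{q^\circ B},\ \frac{(B-1)x+y}{pB}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $S(q)=e^{-q^k}$, $f=-S'$, and $B(q)=2+qf'/f=k+1-kq^k$. Then $B(q^\circ)=B$ and $q^\circ f(q^\circ)=g$. As $(\eps,z)\to0$, the payoffs \eqref{eq:stage} converge locally uniformly to those of the known-demand game. Best responses are uniformly bounded, since $w\ge\underline w$ and $\int_0^\infty S_\alpha=\Gamma(1+1/k)$. In the limit game, the best response and the optimal price are unique. Hence all best responses converge, uniformly in $w$, and all optimal prices converge to $w^\circ$.

Near $(w^\circ,q^\circ)$ the payoffs are analytic in all variables. The retailer's payoff has negative second derivative in $q$, so its response is the unique nearby solution of $w=pS_\alpha(q)+xF_\alpha'(q)$. The manufacturer therefore maximizes $q(pS_\alpha+xF'_\alpha-c)+yF_\alpha$ over $q$ near $q^\circ$. The second derivative of this function is close to $-pf(q^\circ)B<0$. The implicit function theorem gives uniqueness and analyticity.

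Let $U(q)=q^2f(q)/(2k^2)$, so that $qU'=B(q)U$. Expanding $\log S_\alpha$ gives $S_\alpha=S-U'/\alpha+O(\alpha^{-2})$. Linearizing the two first-order conditions at $q^\circ$, we find
\[
\mathrm dq=\frac{(B-1)x+y}{pB}-\frac{U(B^2-kv)}{gB\alpha},\qquad
\mathrm dw=-pf\,\mathrm dq+fx-\frac{pU'}\alpha .
\]
The envelope theorem gives $\mathrm dH^\ret=Fx-q^\circ\mathrm dw-pU/\alpha$ and $\mathrm dH^\man=gx+Fy-pBU/\alpha$. Substitution yields $J$, $h$, and \eqref{eq:dwq}.
\end{proof}

After decreasing $\rho$ and increasing $\alpha_0$, the distortion $\Delta$ of the stage outcome satisfies
\begin{equation}\label{eq:equiv}
|z|/K-K/\alpha\le\Delta\le K(|z|+1/\alpha).
\end{equation}
Consider the recursion
\begin{equation}\label{eq:rec}
z_0=0,\qquad z_{n+1}(\alpha)=\delta\bigl[z_n(\alpha)+H_{\alpha+1}(z_n(\alpha+1))-H_\alpha(z_n(\alpha))\bigr].
\end{equation}
Call $(\alpha,0)$ \emph{regular} if $\alpha\ge\alpha_0$. Call $(\alpha,n+1)$ regular if $(\alpha,n)$ and $(\alpha+1,n)$ are regular and $|z_{n+1}(\alpha)|\le\rho$. Set $u_0=0$ and, at regular states, $u_{n+1}(\alpha)=\delta u_n(\alpha)+H_\alpha(z_n(\alpha))$. Then $z_n=\delta\nabla u_n$.

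\begin{lemma}\label{le:rec}
If $(\alpha,n)$ is regular and $t=T-n$, then every MPE plays at $(t,a,b)$ the stage outcome for $z_n(\alpha)$, and $V_t(a,b)=m(a,b)u_{n+1}(\alpha)$.
\end{lemma}

\begin{proof}
By induction, $V_{t+1}=mu_n$ at both shapes $a$ and $a+1$ and at all rates. The scale $m$ is a martingale. Its next value, integrated over the event of an uncensored observation, equals
\[
\Ex\bigl[\Theta^{-1/k}(1-e^{-\Theta(mq)^k})\mid a,b\bigr]=mF_\alpha(q).
\]
Thus $\delta\,\Ex V_{t+1}=m[\delta u_n(\alpha)+F_\alpha(q)z_n(\alpha)]$. After dividing by $m$ and removing constants, the period-$t$ game is \eqref{eq:stage}.
\end{proof}

For $\delta=1$, the martingale property also shows that $z_n(\alpha)$ is the vector $(x,y)$ of Section~\ref{se:value}.

\subsection{Convergence below the Threshold}

We solve \eqref{eq:rec} by Laplace transforms. For a convergent power series $\cA$ without constant term, let $\cA^*[\,\cdot\,]$ be the same series with products replaced by the convolutions $(f_1*f_2)(s)=\int_0^sf_1(s')f_2(s-s')\dd s'$. Put $d(s)=1-e^{-s}$ and $L(s)=\delta(I-d(s)J)$. Define
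\begin{equation}\label{eq:borel}
\varphi_0=0,\qquad \varphi_{n+1}=L\varphi_n-\delta d\,\hat\cR_n,\qquad \hat\cR_n=\cR^*[\hat\eps,\varphi_n].
\end{equation}
A $j$-fold convolution of functions bounded by $K$ is at most $K^j|s|^{j-1}/(j-1)!$. So each $\varphi_n$ is well defined and continuous on $\mathcal S$, and analytic in its interior. For real $s\ge0$ we have $\|L(s)\|=e^{\omega(s)}$.

\begin{lemma}\label{le:major}
Let $\mathcal I\subset\mathcal S$ be a segment or a ray starting at $0$, and let $\ell\ge0$. Suppose that
\begin{equation}\label{eq:hyp}
\sum_{j\ge0}|d(s)|\,\|L(s)\|^je^{-\ell(j+1)|s|}\le K_0\qquad(s\in\mathcal I).
\end{equation}
Then, for all $n$, all $s\in\mathcal I$, and any fixed series $\cA$ as above,
\begin{gather*}
|\varphi_n(s)|\le Ke^{(K+\ell n)|s|},\qquad |\hat\cR_n(s)-h|\le K|s|e^{(K+\ell n)|s|},\\
|\cA^*[\hat\eps,\varphi_n,\varphi_{n+1}](s)|\le Ke^{(K+\ell(n+1))|s|}.
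\end{gather*}
The constant $K$ depends on $K_0$ and $\cA$, but not on $\mathcal I$ or $\ell$.
\end{lemma}

\begin{proof}
Let $\Phi(r)=e^{K_2r}/(1+K_2r)^2$. Then $\Phi\ge1/2$. Splitting the convolution at its midpoint gives $\Phi*\Phi\le8\Phi/K_2$. Choose $K'$ with $|D_\eps\cR(0,0)\hat\eps|\le K'/2$, and let $K_1=\max(2\sup|\hat\eps|,K_0(K'+1))$.

We claim that $|\varphi_n(s)|\le K_1\Phi(|s|)e^{\ell n|s|}$. If this holds at index $i$, a monomial of degree $j$ in $\hat\cR_i$ is at most $K_1^j(8/K_2)^{j-1}\Phi e^{\ell i|s|}$. The coefficients of $\cR$ grow at most geometrically. For large $K_2$, the terms of degree at least two therefore sum to at most $\Phi e^{\ell i|s|}$. There is no linear term in $z$, so $|\hat\cR_i|\le(K'+1)\Phi e^{\ell i|s|}$. The claim now follows by induction from \eqref{eq:hyp} and
\begin{equation}\label{eq:duh}
\varphi_n=-\delta\sum_{j<n}d\,L^j\hat\cR_{n-1-j}.
\end{equation}
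The same monomial bound handles $\cA$, after increasing $K_2$. Finally, bound the last convolution in each monomial of degree $j\ge2$ by the length of the segment times the maximum of the integrand. This gives $K_1^j(8/K_2)^{j-2}|s|e^{(K_2+\ell n)|s|}$. The linear term of $\hat\cR_n$ is $h+O(|s|)$, which proves the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Take $\ell=0$ if $\Lambda<1$, and $\ell\in(\ell^*,1/\tau)$ otherwise. We check \eqref{eq:hyp} on $[0,\infty)$. If $\delta<1$, then $\sup_{s\ge0}(\omega(s)-\ell s)<0$, which suffices. If $\delta=1$, then $\ell+\lambda_->0$, and for $s>0$ the sum equals
\[
\frac{d}{e^{\ell s}-1+\lambda_-d}\le\frac1{\ell+\lambda_-}.
\]
Hence $\int_0^\infty e^{-\alpha s}|\varphi_n(s)|\dd s\le K/(\alpha-\ell n-K)$. When $\alpha-\ell n$ exceeds a large constant, we may therefore transform \eqref{eq:borel} term by term. Convolutions become products, and $-d$ becomes $\nabla$, so we obtain \eqref{eq:rec}. By induction on $n$, these states are regular and
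\begin{equation}\label{eq:laplace}
z_n(\alpha)=\int_0^\infty e^{-\alpha s}\varphi_n(s)\dd s .
\end{equation}
At the states in the theorem, $\alpha-\ell n\ge\alpha/K$. Lemma~\ref{le:rec} and \eqref{eq:equiv} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:value}]
Keep the same $\ell$. By Lemma~\ref{le:major}, replacing $\hat\cR$ with $h$ in \eqref{eq:duh} causes an error of at most $K\min(s,ns^2)e^{(K+\ell n)s}$. Here we used \eqref{eq:hyp} and $\|L(s)\|\le e^{\ell s}$.

Let $\lambda\in\{\lambda_-,\lambda_+\}$. We have $|\log(1-\lambda d)+\lambda s|\le Ks^2$. Both $1-\lambda d$ and $e^{-\lambda s}$ are at most $e^{\ell s-(\ell+\lambda)d}$. Summing the geometric series, or computing directly if $\lambda=0$, gives
\[
\Bigl|\sum_{j<n}d(1-\lambda d)^j-\int_0^nse^{-\lambda sr}\dd r\Bigr|
\le Kns^2e^{\ell ns-(\ell+\lambda)nd}\le K\min(s+s^2,ns^2)e^{\ell ns}.
\]
The Laplace transform of the integral is $n/(\alpha(\alpha+\lambda n))$. By \eqref{eq:laplace},
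\begin{equation}\label{eq:matrix}
z_n(\alpha)=-\frac n\alpha(\alpha I+nJ)^{-1}h+O\Bigl(\frac{\min(1,n/\alpha)}{\alpha^2}\Bigr).
\end{equation}
Inverting the matrix gives \eqref{eq:law}, since $\sigma$ is comparable to $\min(1,n/\alpha)$. The last two assertions follow from
\[
(\alpha+n\lambda_-)(\alpha+n\lambda_+)=(\alpha+nF)^2(B-\sigma-\sigma^2)/B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:signs}]
The myopic outcome is the stage outcome at $z=0$. The gap between equilibrium and myopic play is therefore \eqref{eq:dwq}, up to an error $O(|z|/\alpha)$.

(a) The leading terms of $y$ and $y-x$ are positive multiples of $B-\sigma(1+\chi)$ and $B-\chi(1+\sigma)$. Both are at least $\min(B-\sigma-\sigma^2,B-\chi-\chi^2)$, which is bounded away from zero.

(b) The index $\sigma$ increases from $0$ to $E$ with $n/\alpha$, and it equals $\chi$ at $\tau_\ret$. By \eqref{eq:signs}, $0<\tau_\ret<\tau^*$.

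(c) Here $\Lambda>1$ and $B>2$. At $n/\alpha=\tau^*$ we have $\sigma+\sigma^2=B$, so $\sigma>1>\chi$. The coefficient of the order gap is then
\[
(B-1)(\chi-\sigma)+B-\sigma-\sigma\chi=(\sigma-\chi)(1-\sigma^2)<0,
\]
and it stays negative nearby.

(d) By Theorem~\ref{th:value}, $u_T(\alpha_1+T)=T\pi+O(1)$. Also, $u_T(\alpha_1)=u_T(\alpha_1+T)-\sum_{j<T}z_T(\alpha_1+j)$. By \eqref{eq:matrix}, the sum equals $-J^{-1}h\log T+O(1)$. The signs follow from $\chi<E$ and $E+E^2<B$.
\end{proof}

\subsection{Breakdown with Discounting}

Assume that $\delta<1$ and $\Lambda>1$. On $[0,\infty)$, the function $\omega$ is increasing, strictly concave, and bounded, with $\omega(0)<0<\omega(\infty)$. So $\omega(s)/s$ increases strictly up to a point $s^*$ and decreases strictly afterwards, and
\[
\ell^*=\omega(s^*)/s^*=\omega'(s^*).
\]
If the recursion were linear, the part of \eqref{eq:laplace} near $s^*$ would reach order one at $\alpha\approx\ell^*n$. The difficulty is that this part is exponentially small beforehand, so nonlinear terms might cancel it. The first proposition excludes such cancellation. The second follows this part until it has a fixed size.

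\begin{proposition}\label{pr:mode}
There are $\iota\in(0,s^*/5)$, an integer $\nu\ge0$, a real analytic function $C$ that vanishes to order exactly $\nu$ at $s^*$, and positive functions $G_n$ with $|\log G_n|+|(\log G_n)'|=O(\log n)$, such that, uniformly on $I^*=[s^*-\iota,s^*+\iota]$,
\[
\varphi_n^-=G_ne^{n\omega}\bigl[C+O(n^{-1/2}\varpi_n)\bigr],\qquad
\varphi_n^+=G_ne^{n\omega}\,O(n^{-1}\varpi_n),
\]
where $\varpi_n(s)=|s-s^*|^\nu+n^{-\nu/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a linear equation with a small kernel.}
There are $\beta,\beta',\vartheta>0$ such that, for $s$ in $\mathcal U=\{|\arg s|\le\vartheta,\ |s|\le s^*+\vartheta\}$ and $s'$ on the segment $[0,s]$,
\begin{align}
\Re[\omega(s-s')-\omega(s)]&\le-\beta|s'|,\label{eq:w1}\\
\Re[\omega(s')+\omega(s-s')-\omega(s)]&\le-2\beta,\label{eq:w2}\\
\Re\omega(s')-\ell(s)|s'|&\le-\beta',\qquad \ell(s):=\max(0,\Re\omega(s)+\beta)/|s|.\label{eq:w3}
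\end{align}
Indeed, \eqref{eq:w1} follows from $\omega'>0$. For real $s\le s^*$, the left sides of \eqref{eq:w2} and \eqref{eq:w3} are negative, because $\omega(s)/s$ increases strictly and $\omega(0)<0$. The function $\ell$ vanishes near $0$ when $\beta$ is small. Compactness and continuity then give the claim.

For small $\vartheta$ we also have $|d|<1$ and $\Re d\ge|d|/2$ on $\mathcal U$. Hence $|1-\lambda_+d|<|1-\lambda_-d|$ for $s\ne0$, and $\|L(s)\|=|e^{\omega(s)}|$.

Write $\cR(\eps,z')-\cR(\eps,z)=\cA(\eps,z,z')(z'-z)$, where the matrix series $\cA$ has no constant term. Let $\hat\cA_n=\cA^*[\hat\eps,\varphi_n,\varphi_{n+1}]$. By \eqref{eq:w3}, Lemma~\ref{le:major} applies on $[0,s]$ with $\ell=\ell(s)$ and a uniform $K_0$. It gives
\[
|\hat\cA_n(s)|\le K\bigl(1+|e^{n(\omega(s)+\beta)}|\bigr)\qquad(s\in\mathcal U).
\]
Put $\Psi_n=e^{-n\omega}(\varphi_{n+1}-\varphi_n)$. By \eqref{eq:borel}, $\Psi_0(s)=-\delta sh+O(s^2)$ and
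\begin{equation}\label{eq:Psi}
\Psi_{n+1}(s)=e^{-\omega(s)}L(s)\Psi_n(s)+\int_0^s\mathcal K_n(s,s')\Psi_n(s-s')\dd s',
\end{equation}
where $\mathcal K_n(s,s')=-\delta d(s)e^{-\omega(s)}\hat\cA_n(s')e^{n(\omega(s-s')-\omega(s))}$. By \eqref{eq:w1} and \eqref{eq:w2},
\begin{equation}\label{eq:kernel}
|\mathcal K_n(s,s')|\le K|s|\bigl(e^{-\beta n|s'|}+e^{-\beta n}\bigr)\le K|s|e^{-n|s'|/K}.
\end{equation}
In particular, the kernel has absolute integral at most $K|s|/(n+1)$.

\emph{Step 2: rough bounds.}
Taking maxima over $[0,s]$ in \eqref{eq:Psi}, and then summing its $r_-$ coordinate, gives for $n\ge2$
\[
|\Psi_n(s)|\le K|s|n^{K|s|},\qquad |\Psi_n^-(s)-\Psi_0^-(s)|\le K|s|^2n^{K|s|}\log n .
\]
Thus $|\Psi_n|\le n^{K_3}$ on $\mathcal U$ for some $K_3$. Since $h^-\ne0$, we also have $|\Psi_n(s)|\ge s/K$ at $s=(\log n)^{-2}$ for large $n$.

Let $\mathbb D(s,r)$ denote a closed disc. Choose $\varrho>0$ with $\mathbb D(s,4\varrho s/s^*)\subset\mathcal U$ for $0<s\le s^*$. Join $(\log n)^{-2}$ to $s^*$ by $O(\log\log n)$ increasing points $s_i$ with $s_{i+1}/s_i\le1+\varrho/s^*$. Let $m_i$ be the maximum of $|\Psi_n|/n^{K_3}$ on $\mathbb D(s_i,\varrho s_i/s^*)$. This disc lies in the next disc with its radius doubled. Hadamard's three-circles theorem therefore gives $m_i^2\le m_{i+1}$. Iterating,
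\begin{equation}\label{eq:lower}
\max_{\mathbb D(s^*,\varrho)}|\Psi_n|\ge\exp\bigl(-(\log n)^K\bigr).
\end{equation}

\emph{Step 3: a nonzero limit.}
Let $\gamma_j(s)$ be the $(-,-)$ entry of $\int_0^s\mathcal K_j(s,s')\dd s'$. It is analytic, real for real $s$, and $O(1/j)$. Put $G_n=\prod_{j_0\le j<n}(1+\gamma_j)$ with $j_0$ large. Then $\log G_n=O(\log n)$ on $\mathcal U$. Cauchy's estimate gives the same bound for its derivative on $\mathbb D(s^*,3\varrho)$.

Write $f^\sharp(s)$ for the maximum of $|f|$ on $\mathbb D(s,n^{-1/2})$. For $|s'|\le n^{-1/2}$, Schwarz's lemma gives $|\Psi_n(s-s')-\Psi_n(s)|\le2\sqrt n\,|s'|\Psi_n^\sharp(s)$. By \eqref{eq:kernel}, replacing $\Psi_n(s-s')$ with $\Psi_n(s)$ in \eqref{eq:Psi} therefore causes an error of at most $Kn^{-3/2}\Psi_n^\sharp(s)+n^Ke^{-\sqrt n/K}$.

Define $C_n^-=\Psi_n^-/G_n$ and $C_n^+=\sqrt n\,\Psi_n^+/G_n$. For some $\gamma<1$ and all large $n$, we obtain on $\mathbb D(s^*,2\varrho)$
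\begin{equation}\label{eq:local}
\begin{aligned}
|C_{n+1}^--C_n^-|&\le Kn^{-3/2}\bigl(C_n^\sharp+e^{-n^{1/3}}\bigr),\\
|C_{n+1}^+|&\le\gamma|C_n^+|+Kn^{-1/2}\bigl(C_n^\sharp+e^{-n^{1/3}}\bigr).
\end{aligned}
\end{equation}
Let $N_n^\pm$ be the maximum of $|C_n^\pm|$ on $\mathbb D(s^*,\varrho)$, and let $N_n=\max(N_n^-,N_n^+)$. By \eqref{eq:lower}, $N_n\ge\exp(-(\log n)^K)$. Also, $|C_n|\le n^K$ on $\mathbb D(s^*,2\varrho)$. The three-circles theorem gives
\[
\max_{\mathbb D(s^*,\varrho)}C_n^\sharp\le N_n(n^K/N_n)^{K/\sqrt n}\le2N_n .
\]
Hence
\[
|N^-_{n+1}-N_n^-|\le Kn^{-3/2}N_n,\qquad N_{n+1}^+\le\gamma N_n^++Kn^{-1/2}N_n.
\]
If $N_n^+>N_n^-$ for all large $n$, then $N_n$ decays geometrically, contradicting its lower bound. So $N_n^+\le N_n^-$ for arbitrarily large $n$, and the two inequalities preserve this relation. It follows that $N_n^-$ has a positive finite limit. By \eqref{eq:local}, $C_n^-$ converges uniformly on the disc to an analytic function $C_\infty\not\equiv0$. Let $\nu$ be its order of vanishing at $s^*$.

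\emph{Step 4: the error term.}
Suppose that $|C_n(s)|\le K(|s-s^*|^\nu+n^{-j/2})$ on a disc about $s^*$, where $0\le j\le\nu$. This holds for $j=0$. The function $C_n^\sharp$ satisfies the same bound on a smaller disc. Summing \eqref{eq:local} gives
\[
|C_n^--C_\infty|+|C_n^+|\le Kn^{-1/2}\bigl(|s-s^*|^\nu+n^{-j/2}\bigr).
\]
If $j<\nu$, this implies the supposition for $j+1$. After finitely many steps, the display holds with $j=\nu$.

Finally, $\varphi_n=\sum_{i<n}e^{i\omega}\Psi_i$, and $\omega$ is positive near $s^*$. The terms with $i<n/2$ are exponentially smaller than $e^{n\omega}$. For the others, $G_i/G_n=1+O((n-i)/n)$. The proposition follows with $C=C_\infty/(e^\omega-1)$.
\end{proof}

\begin{proposition}\label{pr:front}
There is $K$ such that, for every small $\kappa>0$, there are real sequences $A_n,M_{0,n},M_{1,n}$ with the following properties for large $n$.
\begin{enumerate}[label={\rm(\roman*)}]
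\item $A_n=\ell^*n+O(\log n)$ and $A_{n+1}-A_n\to\ell^*$.
\item $|M_{0,n}|+2|M_{1,n}|/s^*=\kappa$, and $M_{j,n+1}-M_{j,n}\to0$ for $j=0,1$.
\item Every $(\alpha,n)$ with $\alpha\ge A_n$ is regular, and
\[
\bigl|z_n(A_n+\xi)-e^{-s^*\xi}(M_{0,n}-M_{1,n}\xi)r_-\bigr|\le K\kappa^2\qquad(0\le\xi\le4+2\ell^*).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof the constants $K$ do not depend on $\kappa$, but the meaning of ``large $n$'' does.

\emph{Step 1: moments.}
For $|A-\ell^*n|\le\log^2n$, define
\[
M_j(n,A)=\int_{I^*}e^{-As}(s-s^*)^j\varphi_n^-(s)\dd s,\qquad N(n,A)=|M_0|+2|M_1|/s^*.
\]
Let $\bar G=G_n(s^*)e^{-s^*(A-\ell^*n)}$. On $I^*$,
\[
e^{-As}G_n(s)e^{n\omega(s)}=\bar G\exp\bigl(n(\omega(s)-\ell^*s)+O(|s-s^*|\log^2n)\bigr).
\]
The function $\omega(s)-\ell^*s$ has the nondegenerate maximum $0$ at $s^*$. Substitute $s=s^*+r/\sqrt n$ and use Proposition~\ref{pr:mode}. For $j\le2$, the absolute integral defining $M_j$ is at most $K\bar Gn^{-(\nu+j+1)/2}$. For the $j\in\{0,1\}$ with $\nu+j$ even, dominated convergence gives $|M_j|\ge\bar Gn^{-(\nu+j+1)/2}/K$. Consequently,
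\begin{gather}
\log N=-s^*(A-\ell^*n)+O(\log n),\label{eq:N}\\
\int_{I^*}e^{-As}|\varphi_n|\dd s\le K\sqrt n\,N,\qquad
\int_{I^*}e^{-As}\bigl((s-s^*)^2|\varphi_n^-|+|\varphi_n^+|\bigr)\dd s\le\frac{KN}{\sqrt n}.\label{eq:mass}
\end{gather}

\emph{Step 2: choice of $A_n$.}
Let $\hat X_n$ and $\hat Y_n$ be the restrictions of $\varphi_n$ to $[0,s^*-\iota)$ and $I^*$, extended by zero. Let $X_n$ and $Y_n$ be their Laplace transforms. Lemma~\ref{le:major} applies on $[0,s^*-\iota]$ with some $\ell<\ell^*$. Hence $\int e^{-As}(|\hat X_n|+|\hat\eps|)\dd s\le K/n$. Put
\[
P_n=\cR(\eps,X_n)+D_z\cR(\eps,X_n)Y_n,
\]
and let $\hat P_n$ be the corresponding convolution series. If $N(n,A)\le1$, then \eqref{eq:mass} gives
\begin{equation}\label{eq:P}
\int_0^\infty e^{-As}|\hat P_n(s)|\dd s\le Kn^{-1/2}.
\end{equation}
Each monomial of $\hat\cR_n-\hat P_n$ contains two factors $\hat Y_n$ or a factor supported beyond $s^*+\iota$. Therefore
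\begin{equation}\label{eq:low}
\varphi_{n+1}=L\varphi_n-\delta d\,\hat P_n\qquad\text{on }[0,s^*+\iota].
\end{equation}
For $|r|\le\ell^*$ we have $e^{\omega(s)-(\ell^*+r)s}=e^{-s^*r}[1-r(s-s^*)+O((s-s^*)^2)]$. Combining this with \eqref{eq:mass}--\eqref{eq:low},
\begin{equation}\label{eq:Mrec}
(M_0,M_1)(n+1,A+\ell^*+r)=e^{-s^*r}(M_0-rM_1,M_1)(n,A)+O(n^{-1/2}).
\end{equation}
By \eqref{eq:N}, for a large $n_1$ we can choose $A_{n_1}$ with $N(n_1,A_{n_1})=\kappa$. Suppose that $N(n,A_n)=\kappa$. Then $A_n=\ell^*n+O(\log n)$ by \eqref{eq:N}. Since $|M_1|\le s^*\kappa/2$, formula \eqref{eq:Mrec} shows that $N(n+1,A_n+\ell^*+r)$ is below $\kappa$ at $r=n^{-1/4}$ and above $\kappa$ at $r=-n^{-1/4}$. Choose $A_{n+1}$ between these points with $N(n+1,A_{n+1})=\kappa$. With $M_{j,n}=M_j(n,A_n)$, we obtain (i) and (ii).

\emph{Step 3: a norm for the remainder.}
Let $\Sigma(r)=\{\Re s\ge r,\ |\Im s|\le\vartheta'\Re s\}$. The matrix $L$ is bounded on the right half-plane, and $\omega(s)/s$ decreases beyond $s^*$. For small $\vartheta'>0$ there are therefore $\ell'\in(0,\ell^*)$ and $\gamma<1$ with
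\begin{equation}\label{eq:contract}
\|L(s)\|\le\gamma e^{\ell'\Re s}\qquad(s\in\Sigma(s^*+\iota)).
\end{equation}
Let $\|f\|_{A,r}$ be the infimum of the total variations of complex measures $\zeta$ on $\Sigma(r)$ such that $f(A+\xi)=\int e^{-s\xi}\dd\zeta(s)$ for all $\xi\ge0$. For vectors, take the maximum over coordinates. This norm dominates $\sup_{\alpha\ge A}|f(\alpha)|$, does not increase with $A$, and satisfies $\|f_1f_2\|_{A,r_1+r_2}\le\|f_1\|_{A,r_1}\|f_2\|_{A,r_2}$.

Taylor's formula in $s$ and \eqref{eq:mass} give
\begin{equation}\label{eq:Y}
Y_n(A_n+\xi)=e^{-s^*\xi}(M_{0,n}-M_{1,n}\xi)r_-+\int_{I^*}e^{-s\xi}\bigl(\xi^2\dd\zeta_1(s)+\dd\zeta_2(s)\bigr),
\end{equation}
where $\zeta_1$ and $\zeta_2$ have total variation $O(\kappa n^{-1/2})$. By Cauchy's formula, $\xi e^{-s\xi}$ and $\xi^2e^{-s\xi}$ are transforms of bounded measures on a small circle about $s$. Hence $\|Y_n\|_{A_n,s^*-2\iota}\le K\kappa$. Also, $\|X_n\|_{A_n,0}+\|\eps\|_{A_n,0}\le K/n$.

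\emph{Step 4: the remainder is quadratic.}
At regular states put $Z_n=z_n-X_n-Y_n$. By \eqref{eq:laplace}, there is $\bar A\ge A_{n_1}$ such that $(\alpha,n_1)$ is regular for $\alpha\ge\bar A$ and $\|Z_{n_1}\|_{\bar A,s^*+\iota}\le\kappa^2$. Let $A_n'=\max(A_n,\bar A+\ell'(n-n_1))$. Then $A'_{n+1}\ge A'_n+\ell'$, and $A_n'=A_n$ for large $n$.

Suppose that $(\alpha,n)$ is regular for all $\alpha\ge A_n'$ and that $\theta_n:=\|Z_n\|_{A_n',s^*+\iota}\le\kappa$. Let $P_n^>$ be the transform of the restriction of $\hat P_n$ to $(s^*+\iota,\infty)$. Subtracting the transform of \eqref{eq:low} from \eqref{eq:rec} gives
\[
Z_{n+1}=\delta(I+J\nabla)Z_n+\delta\nabla\bigl[\cR(\eps,X_n+Y_n+Z_n)-P_n+P_n^>\bigr].
\]
Each monomial of $\cR(\eps,X_n+Y_n+Z_n)-P_n$ has degree at least two, and contains $Z_n$ or two factors $Y_n$. Since $2(s^*-2\iota)\ge s^*+\iota$, each is represented on $\Sigma(s^*+\iota)$. By \eqref{eq:P} and \eqref{eq:contract},
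\[
\theta_{n+1}\le\gamma\theta_n+K\kappa^2+Kn^{-1/2}.
\]
Take $\kappa$ small and $n_1\ge\kappa^{-4}$. By induction, $\theta_n\le K\kappa^2\le\kappa$ and $|z_n(\alpha)|\le K\kappa\le\rho$ for all $n\ge n_1$ and $\alpha\ge A_n'$. So these states are regular. Together with \eqref{eq:Y}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:break}]
(a) Take $A_n$ from Proposition~\ref{pr:front}, and put $\xi_t=\alpha_t-A_{T-t}$. While $T-t$ is large, every history satisfies $\ell^*/2\le\xi_{t+1}-\xi_t\le2+\ell^*$. If $\xi_t<0\le\xi_{t+1}$, then $\xi_{t+1}$ and $\xi_{t+2}$ lie in $[0,4+2\ell^*]$ and differ by at least $\ell^*/2$. By (ii), the coefficients $(M_{0,n},M_{1,n})$ at these two dates have size $\kappa$ and differ by $o(1)$. Hence $|M_{0,n}-M_{1,n}\xi|\ge\kappa/K$ at one of the two dates. At that date, Lemma~\ref{le:rec}, \eqref{eq:dwq}, and (iii) give
\[
w-w^\circ=\frac{g(\mu_--1)}{q^\circ B}\,e^{-s^*\xi}(M_{0,n}-M_{1,n}\xi)+O(\kappa^2)+O(1/n).
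\]
Since $\mu_-<0$, fixing a small $\kappa$ and then a large $n_0$ proves the claim.

(b) We may assume that $\eta<q^\circ/2$. Let $t_1=\lceil\ell^*T/(2+2\ell^*)\rceil$. For large $T$, we have $\alpha_{t_1}\le\alpha_1+t_1<A_{T-t_1}$. In a period with $\Delta_t<\eta$, an uncensored observation has conditional probability at least $\inf_{\alpha\ge\alpha_1}(1-S_\alpha(q^\circ/2))>0$. For small $\gamma_1>0$, Azuma's inequality shows that the event
\[
\{\Delta_t<\eta\text{ for all }t_1/2\le t<t_1\}\cap\{\alpha_{t_1}<\gamma_1T\}
\]
has exponentially small probability. If $\alpha_{t_1}\ge\gamma_1T$, then $\xi_t$ changes sign between $t_1$ and $T-\lceil\gamma_1T/(2\ell^*)\rceil$, and (a) applies.
\end{proof}

\subsection{Breakdown without Discounting}

Assume that $\delta=1$, $\lambda_-<0$, and \eqref{eq:curv} holds. Write $H$ for the stage payoff map at a fixed small $\eps$. It is locally invertible, because $J$ is invertible.

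\begin{lemma}\label{le:max}
There is a smooth function $\Xi(\eps,z)$ near the origin that vanishes where $H(z)=\pi$, satisfies $D_z\Xi(0,0)=(-1,\mu_+)$, and has the following property. For $(\eps,z,\tilde z)$ near the origin there is $\lambda$, which tends to $\lambda_-$ as $(\eps,z,\tilde z)\to0$, such that
\begin{equation}\label{eq:max}
\Xi\bigl(\eps,z+H(\tilde z)-H(z)\bigr)\ge(1-\lambda)\,\Xi(\eps,z)+\lambda\,\Xi(\eps,\tilde z).
\end{equation}
\end{lemma}

\begin{proof}
Near the origin, $DH$ has a simple eigenvalue $\bar\lambda\in(0,1)$ close to $\lambda_+$, with eigenvector $(\mu,1)$. The integral curves of this vector field are graphs $x=\psi(y)$. Let $\Xi(\eps,z)$ be $-\psi(0)$ for the curve through $z$, plus the function of $\eps$ that makes $\Xi$ vanish where $H=\pi$. Its derivative at the origin is as stated.

We first show that the curves are strictly concave. Take $\eps=0$, and use the notation of the proof of Lemma~\ref{le:stage}. Then $DH^\man=(qf,1-S)$, so $\bar\lambda=1-S+qf\mu$. Also,
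\[
\mathrm dH^\ret=(1-S-qf)\,\mathrm dx+q(pf-xf')\,\mathrm dq.
\]
Along a curve, $\mathrm dH^\ret=\bar\lambda\,\mathrm dx$. Hence $(p-xf'/f)\,\mathrm dq/\mathrm dy=\mu(1+\mu)$. Differentiate the manufacturer's condition $p(qS)'+x(qf)'+yf=c$ along the curve and eliminate $\mathrm dq/\mathrm dy$. With $B=B(q)$, this gives
\[
\mu(1+\mu)\Bigl[pB-xB'-\frac{(B-2)((B-1)x+y)}q\Bigr]=\Bigl(p-\frac{(B-2)x}q\Bigr)\bigl(1+(B-1)\mu\bigr).
\]
Differentiate once more at the origin. There $\mathrm dx/\mathrm dy=\mu_+$, $\mathrm dq/\mathrm dy=\mu_+(1+\mu_+)/p$, $q^\circ B'=-kv$, and $1-\mu_+=B\mu_+^2$. The result is
\[
pq^\circ(1+2B\mu_+)\,\psi''(0)=B\mu_+^3(1+\mu_+)(k-1-v-kv\mu_+).
\]
This is negative by \eqref{eq:curv}. By continuity, $\psi''\le-1/K$ for all nearby curves and small $\eps$.

Let $z=(\psi(y),y)$, and let $\bar z=(\psi(y+r),y+r)$ be the point of the same curve with the second coordinate of $\tilde z$. Then $H(\bar z)-H(z)=\int_y^{y+r}\bar\lambda\,(\psi',1)$. Its second coordinate is $r'=\bar\lambda r+O(r^2)$, and its first is $\psi'(y)r'+\bar\lambda\psi''(y)r^2/2+O(r^3)$. So $z+H(\bar z)-H(z)$ lies to the left of the curve by
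\[
\bar\lambda(\bar\lambda-1)\psi''(y)r^2/2+O(r^3)\ge0 .
\]
Since $\partial_x\Xi<0$, the function $\Upsilon(\cdot)=\Xi(\eps,z+H(\cdot)-H(z))$ satisfies $\Upsilon(\bar z)\ge\Xi(\eps,z)=\Xi(\eps,\bar z)$.

Apply Cauchy's mean value theorem on the horizontal segment from $\bar z$ to $\tilde z$. It gives $\Upsilon(\tilde z)-\Upsilon(\bar z)=\lambda(\Xi(\eps,\tilde z)-\Xi(\eps,\bar z))$, where $\lambda$ is a value of $\partial_x\Upsilon/\partial_x\Xi$. This ratio tends to $\lambda_-$, because $(-1,\mu_+)$ is a left eigenvector of $J$ for $\lambda_-$. Inequality \eqref{eq:max} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undisc}]
For an integer $A$, let $\mathcal C_A$ be the set of integer pairs $(\alpha,n)$ with $\alpha\ge A$ and $0\le n\le\tau\alpha$. Suppose, for a contradiction, that all states of $\mathcal C_A$ are regular for large $A$ and that $\kappa_A=\sup_{\mathcal C_A}|z_n(\alpha)|+1/A$ tends to $0$.

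Put $\Xi_n(\alpha)=\Xi(\eps(\alpha),z_n(\alpha))$. Apply Lemma~\ref{le:max} with $z=z_n(\alpha)$ and $\tilde z=H_\alpha^{-1}(H_{\alpha+1}(z_n(\alpha+1)))$. By \eqref{eq:rec}, the left side of \eqref{eq:max} is $\Xi_{n+1}(\alpha)$. As a function of $(\eps,H-\pi)$, $\Xi$ is smooth and vanishes when its second argument does. Since $\nabla\eps=O(\alpha^{-2})$, we get $|\Xi(\eps(\alpha),\tilde z)-\Xi_n(\alpha+1)|\le K\kappa_A/\alpha^2$. Thus, whenever $(\alpha,n+1)\in\mathcal C_A$,
\begin{equation}\label{eq:sub}
\Xi_n(\alpha)\le\frac{\Xi_{n+1}(\alpha)+|\lambda|\,\Xi_n(\alpha+1)}{1+|\lambda|}+\frac{K\kappa_A}{\alpha^2},
\end{equation}
where $\lambda=\lambda(\alpha,n)$ is uniformly close to $\lambda_-=-1/\tau^*$.

Start an auxiliary Markov chain at $(A,0)$. Let it move to $(\alpha,n+1)$ or $(\alpha+1,n)$ with the weights in \eqref{eq:sub}, and stop it when $n+1>\tau\alpha$. The quantity $n-\tau\alpha$ has bounded steps and drift $(1-\tau|\lambda|)/(1+|\lambda|)\le-1/K$. So $e^{\beta(n-\tau\alpha)}$ is a supermartingale for small $\beta>0$, and the chain stops with probability at most $Ke^{-A/K}$. If it never stops, then $\alpha\to\infty$ and $\Xi_n(\alpha)\to0$ along it.

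The expected number of visits to each value of $\alpha$ is bounded. The errors in \eqref{eq:sub} therefore have expected sum at most $K\kappa_A/A$. Iterating \eqref{eq:sub} and using bounded convergence gives
\[
\Xi_0(A)\le K\kappa_A/A+Ke^{-A/K}=o(1/A).
\]
On the other hand, $z_0=0$, while $\Xi(\eps(A),\cdot)$ vanishes at $-J^{-1}h/A+O(A^{-2})$. Hence
\[
\Xi_0(A)=\frac{(\mu_+-\mu_-)h^-}{\lambda_-A}+O(A^{-2}).
\]
The leading coefficient is positive by \eqref{eq:signs}. This is a contradiction.

Consequently, for some small $\kappa>0$ and every large $A$, the set $\mathcal C_A$ contains a state that is not regular or has $|z_n(\alpha)|>\kappa$. Choose such a state with $n$ minimal; then $n\ge1$. The states $(\alpha,n-1)$ and $(\alpha+1,n-1)$ are regular with $|z|\le\kappa$. By \eqref{eq:rec}, $|z_n(\alpha)|\le K\kappa+K/A\le\rho$. So $(\alpha,n)$ is regular, and $|z_n(\alpha)|>\kappa$.

Take $\alpha_1=\alpha$ and $T=n+1$. All reachable states are regular, so Lemma~\ref{le:rec} gives a unique MPE outcome. By \eqref{eq:equiv}, $\Delta_1\ge\kappa/K-K/A$, which is bounded away from zero for large $A$.
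\end{proof}

\section{List of Symbols}

\begin{longtable}{p{.2\textwidth}p{.74\textwidth}}
$A_n$ & precision at which the price is distorted when $n$ periods remain\\
$B,F,g,\mu_\pm,\lambda_\pm$ & constants defined in \eqref{eq:const}\\
$H_\alpha$ & equilibrium payoff map of the stage game\\
$h,J$ & first-order effects of $1/\alpha$ and of $z$ on the stage payoffs\\
$m(a,b)$ & posterior mean of the demand scale $\Theta^{-1/k}$\\
$n$ & number of periods after the current one\\
$q^\circ,w^\circ,\pi$ & known-demand order, price, and profits\\
$v$ & solution of $(1-v)e^{-v/k}=c/p$\\
$z=(x,y)$ & retailer's and manufacturer's values of an uncensored observation\\
$\alpha$ & precision index $a-1/k$\\
$\Delta_t$ & distance of period-$t$ play from the known-demand outcome\\
$\Lambda$ & ratchet multiplier\\
$\tau^*=1/\ell^*$ & critical ratio of remaining horizon to precision\\
$\varphi_n$ & inverse Laplace transform of $z_n$\\
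$\omega$ & growth exponent of the linearized recursion\\
\end{longtable}

\end{document}
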